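\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{{\bf Theorem}}
\newtheorem{corollary}[subsection]{{\bf Corollary}}
\newtheorem{proposition}[subsection]{{\bf Proposition}}
\newtheorem{lemma}[subsection]{{\bf Lemma}}
\numberwithin{equation}{section}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\Bt}{\tilde{B}}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Unramified Brauer groups and exterior squares]
{Unramified Brauer groups and exterior squares: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
By a theorem of Moravec, the Bogomolov multiplier of a finite group $G$ is dual to a section of the
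nonabelian exterior square $G\wedge G$. We give a short proof from the definitions. It uses no covering groups,
free presentations or homology groups, and it does not rely on Miller's theorem. The main step is to enlarge
$G\wedge G$, by successive semidirect products with $\Z$, to a central extension of $G$ in which wedges
are commutators. The Hopf-type formula and the version for infinite groups follow in a few lines.
\end{abstract}
\maketitle

\section{Introduction}
\label{s:intro}

\noindent
This paper gives an elementary proof of the description of the unramified Brauer group of a linear quotient
by relations among commutators. Let a finite group $G$ act faithfully on a complex vector space $V$.
Noether's problem asks whether $V/G$ is rational. Saltman \cite{Sal84} found counterexamples by means of the
unramified Brauer group of $\mathbb{C}(V)^G$, and Bogomolov \cite{Bog88} identified that group with
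$$\B_0(G)=\{\gamma\in\HH^2(G,\QZ)\mid \res^G_A\gamma=0\hbox{ for all abelian }A\le G\},$$
now known as the {\it Bogomolov multiplier}. Write $\M(G)$ for the kernel of the commutator map from the
nonabelian exterior square $G\wedge G$ to $G$, and $\M_0(G)$ for the subgroup generated by the wedges of commuting
pairs. Moravec \cite[Theorem 3.2]{Mor12} proved that there is a natural isomorphism
\begin{equation}
\label{eq:main}
\B_0(G)\cong\Hom(\Bt_0(G),\QZ),\qquad\hbox{where }\Bt_0(G)=\M(G)/\M_0(G).
\end{equation}
This result underlies many computations of Bogomolov multipliers; see \cite{Hat21,Mor12,Mor26}.

\smallskip

Taking commutators of lifts turns a central extension of $G$ by $\QZ$ into a character of $\M(G)$. The difficulty in
\eqref{eq:main} is the converse. One has to show that every character occurs, which means that the defining relations of
$G\wedge G$ account for all relations that hold among commutators in every central extension of $G$.
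Moravec does this by taking a Schur covering group, quoting from Brown and Loday \cite{Bro87} that its derived subgroup is
$G\wedge G$, and applying transgression. A quicker deduction combines the universal coefficient theorem with
Miller's isomorphism $\M(G)\cong\HH_2(G,\Z)$ \cite{Mil52}; the maps involved are discussed in
\cite[\S 2.2]{BLSW}. Hatui \cite{Hat21} gave a simplified proof of the Hopf-type formula for $\B_0(G)$, but passing
from that formula to $G\wedge G$ again takes Miller's theorem. In each case the difficulty sits in the quoted result.
Miller resolves it by computing $\M$ for free products, deducing that it vanishes for free groups, and then passing to a
presentation and Hopf's formula. Brown and Loday use their van Kampen theorem for diagrams of spaces.

\smallskip

We replace all of this by one construction. Starting with $G\wedge G$ and its commutator map to $G$, we adjoin lifts of the
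elements of $G$ one at a time. If $\pi:E\to G$ is the homomorphism built so far, a lift of $x$ has to act on $E$ by
$$e\longmapsto(x\wedge\pi(e))\,e.$$
This map turns out to be an automorphism, so the lift can be adjoined by a semidirect product with $\Z$.
We never impose a relation on the new element, so nothing can collapse, and $G\wedge G$ stays embedded throughout.
The outcome is a central extension of $G$ containing $G\wedge G$, and every character of $\M(G)$ is realized by a pushout of it.

\smallskip

The proof of \eqref{eq:main} occupies Sections \ref{s:prelim}--\ref{s:brauer}. It assumes only the classification
of central extensions by $\HH^2$, the extension property of homomorphisms into $\QZ$, and duality for finite abelian groups.
Section \ref{s:further} derives two further results of \cite{Mor12} by the same method.

The statements we prove are known, and so are several of the tools. The map $\Theta$ of Section \ref{s:brauer} is the one used in
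\cite{Mor12}, and the arguments there with divisibility and pushouts are standard. The identities for $G\wedge G$ in
Section \ref{s:prelim} go back to \cite{Mil52,Bro87}; we include the usual short verifications. The displayed automorphism is an instance of the
endomorphism that Whitehead \cite{Whi48} associates with a derivation of a crossed module. Our contribution is the
iterated construction in Section \ref{s:construction}, which we have not seen in the literature.

\section{Preliminaries and notations}
\label{s:prelim}

\noindent
Unless stated otherwise, $G$ is an arbitrary group. Our conventions are ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$, and
$\gamma_2(G)$ is the derived subgroup. In every group,
\begin{equation}
\label{eq:comm}
[xx',y]={}^x[x',y]\,[x,y],\qquad [x,yy']=[x,y]\,{}^y[x,y'].
\end{equation}
The {\it nonabelian exterior square} $T=G\wedge G$ has generators $x\wedge y$, for $x,y\in G$, and defining relations
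\begin{align}
\label{eq:r1} xx'\wedge y&={}^x(x'\wedge y)\,(x\wedge y),\\
\label{eq:r2} x\wedge yy'&=(x\wedge y)\,{}^y(x\wedge y'),\\
\label{eq:r3} x\wedge x&=1,
\end{align}
where ${}^z(x\wedge y)$ stands for ${}^zx\wedge{}^zy$. A homomorphism $g:H\to G$ induces a homomorphism
$g_*:H\wedge H\to G\wedge G$. In particular, the notation ${}^z(x\wedge y)$ extends to an action of $G$ on $T$ by automorphisms.
The first two relations give $1\wedge x=x\wedge 1=1$.
By \eqref{eq:comm} there is a homomorphism $\kappa:T\to G$ with $\kappa(x\wedge y)=[x,y]$. Put
$$\M(G)=\ker\kappa,\qquad \M_0(G)=\langle x\wedge y\mid [x,y]=1\rangle,\qquad \Bt_0(G)=\M(G)/\M_0(G).$$
Part (b) of the next lemma shows that $\M(G)$ is central in $T$. For abelian $A$ we have $\M(A)=A\wedge A$, so $\M_0(G)$
is also the subgroup generated by the images of the groups $\M(A)$, with $A\le G$ abelian.

\begin{lemma}[\cite{Bro87}]
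\label{l:basic}
For $x,y\in G$ and $s,t\in T$ we have:
\begin{enumerate}
\item[(a)] $y\wedge x=(x\wedge y)^{-1}$;
\item[(b)] $sts^{-1}={}^{\kappa(s)}t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from
$$1=xy\wedge xy={}^x(y\wedge xy)\,(x\wedge xy)={}^x\bigl((y\wedge x)(x\wedge y)\bigr).$$
For (b), expand $xx'\wedge yy'$ using first \eqref{eq:r1} and then \eqref{eq:r2}, and again in the opposite order.
Both expansions begin with ${}^x(x'\wedge y)$ and end with ${}^y(x\wedge y')$. Cancelling these factors leaves
$${}^{xy}(x'\wedge y')\,(x\wedge y)=(x\wedge y)\,{}^{yx}(x'\wedge y').$$
The elements ${}^{yx}(x'\wedge y')$ generate $T$, so conjugation by $x\wedge y$ is the action of $[x,y]$.
This is (b) for the generators $s=x\wedge y$, and hence for all $s$.
\end{proof}

\begin{lemma}
\label{l:alpha}
Let $E$ be a group containing $T$, and let $\pi:E\to G$ be a homomorphism that extends $\kappa$ and satisfies
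\begin{equation}
\label{eq:conj}
ete^{-1}={}^{\pi(e)}t\qquad(e\in E,\ t\in T).
\end{equation}
Then, for each $x\in G$, the map $\alpha(e)=(x\wedge\pi(e))\,e$ is an automorphism of $E$, and $\alpha(t)={}^xt$ for $t\in T$.
\end{lemma}
\begin{proof}
By \eqref{eq:r2} and \eqref{eq:conj},
$$\alpha(ef)=(x\wedge\pi(e))\;{}^{\pi(e)}(x\wedge\pi(f))\;ef=(x\wedge\pi(e))\,e\,(x\wedge\pi(f))\,f=\alpha(e)\alpha(f).$$
It is therefore enough to check $\alpha(t)={}^xt$ for a generator $t=y\wedge z$.
Apply \eqref{eq:r1} to the two factorizations $x\cdot y=y\cdot{}^{y^{-1}}x$, and then apply \eqref{eq:r2} and \eqref{eq:conj} to
${}^yz=\kappa(t)z$. This gives
$${}^xt\,(x\wedge z)=xy\wedge z=(x\wedge{}^yz)\,t=(x\wedge\kappa(t))\,t\,(x\wedge z),$$
so ${}^xt=\alpha(t)$. Thus $\alpha$ restricts to an automorphism of $T$, which is normal in $E$ by \eqref{eq:conj}.
Since $\alpha$ induces the identity on $E/T$, it is bijective.
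\end{proof}

By Lemma \ref{l:basic}(b) we may take $E=T$ here, and we obtain
\begin{equation}
\label{eq:action}
{}^xt=(x\wedge\kappa(t))\,t\qquad(x\in G,\ t\in T).
\end{equation}

Finally, let $\rho:X\to G$ be a central extension. The commutator $[\bar x,\bar y]$ of lifts of $x,y\in G$ does not depend on the
lifts. By \eqref{eq:comm}, the rule $x\wedge y\mapsto[\bar x,\bar y]$ defines a homomorphism $\lambda_X:T\to X$.
Its image is $\gamma_2(X)$, and $\rho\lambda_X=\kappa$. Hence
\begin{equation}
\label{eq:image}
\lambda_X(\M(G))=\ker\rho\cap\gamma_2(X).
\end{equation}
If $Y$ is a central extension of $H$ and $f:Y\to X$ is a homomorphism lying over $g:H\to G$, then evaluation on generators shows that
\begin{equation}
\label{eq:nat}
f\lambda_Y=\lambda_Xg_*.
\end{equation}

\section{A central extension containing the exterior square}
\label{s:construction}

\noindent
We now carry out the construction described in the introduction.

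\begin{proposition}
\label{p:embed}
Every group $G$ has a central extension $\pi:E\to G$ such that $E$ contains $T=G\wedge G$ and $\lambda_E$ is the inclusion.
\end{proposition}
\begin{proof}
Call a pair $(E,\pi)$ {\it admissible} if $E$ is a group containing $T$, the map $\pi:E\to G$ is a homomorphism extending $\kappa$, and
\begin{equation}
\label{eq:adm}
[e,f]=\pi(e)\wedge\pi(f)\qquad(e,f\in E).
\end{equation}
In this situation $\ker\pi$ is central, because $1\wedge y=1$. So all we need is an admissible pair with $\pi$ surjective.
The pair $(T,\kappa)$ is admissible, since Lemma \ref{l:basic}(b) and \eqref{eq:action} give
$[s,t]={}^{\kappa(s)}t\,t^{-1}=\kappa(s)\wedge\kappa(t)$.

Let $(E,\pi)$ be admissible and let $x\in G$. We enlarge it to an admissible pair whose image contains $x$.
Condition \eqref{eq:conj} holds, as $ete^{-1}=[e,t]\,t=(\pi(e)\wedge\kappa(t))\,t={}^{\pi(e)}t$ by \eqref{eq:action}.
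Take the automorphism $\alpha$ of Lemma \ref{l:alpha} and form
$$E^*=E\rtimes\langle u\rangle,\qquad\hbox{where }\langle u\rangle\cong\Z\ \hbox{ and }\ ueu^{-1}=\alpha(e)=(x\wedge\pi(e))\,e.$$
Since $\pi(\alpha(e))=[x,\pi(e)]\,\pi(e)={}^x\pi(e)$, we can extend $\pi$ to $E^*$ by $\pi(u)=x$.
Condition \eqref{eq:conj} holds for $e=u$ by Lemma \ref{l:alpha}, hence for all $e\in E^*$.

Now regard the two sides of \eqref{eq:adm} as maps $b:E^*\times E^*\to E^*$. Both satisfy
$$b(ee',f)=e\,b(e',f)\,e^{-1}\,b(e,f),\qquad b(e,ff')=b(e,f)\,f\,b(e,f')\,f^{-1},$$
the left side by \eqref{eq:comm}, and the right side by \eqref{eq:r1}, \eqref{eq:r2} and \eqref{eq:conj}.
When one variable is fixed, the values of the other at which the two maps agree therefore form a subgroup.
So it suffices to check \eqref{eq:adm} for $e,f\in E\cup\{u\}$.
For $e,f\in E$ it is our assumption. For the pair $(u,e)$ it is the definition of $\alpha$, and for $(e,u)$ it then follows from
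Lemma \ref{l:basic}(a). For $(u,u)$ it is \eqref{eq:r3}. Thus $(E^*,\pi)$ is admissible.

Start from $(T,\kappa)$ and perform this step for each $x\in G$ in turn. For finite $G$ this ends the proof.
For infinite $G$, well-order $G$ and take unions at limit stages; the union of a chain of admissible pairs is admissible.
\end{proof}

\section{The unramified Brauer group}
\label{s:brauer}

\noindent
We view $\HH^2(G,\QZ)$ as the group of equivalence classes of central extensions of $G$ by $\QZ$. Addition is the Baer sum, the
split extension is zero, and homomorphisms of groups act by pullback; see \cite[Chapter IV]{Mac63}. As $\QZ$ is divisible, a
homomorphism to $\QZ$ from a subgroup of an abelian group extends to the whole group.

If $X$ represents $\gamma\in\HH^2(G,\QZ)$, then $\lambda_X$ maps $\M(G)$ into $\QZ$ by \eqref{eq:image}. Define
$$\Theta_G:\HH^2(G,\QZ)\longrightarrow\Hom(\M(G),\QZ),\qquad\Theta_G(\gamma)=\lambda_X|_{\M(G)}.$$
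Applied to equivalences and to pullbacks, \eqref{eq:nat} shows that $\Theta_G$ is well defined and natural in $G$. It is also additive.
Indeed, for $Y=X_1\times_GX_2$ we have $\lambda_Y=(\lambda_{X_1},\lambda_{X_2})$, and the map from $Y$ onto the Baer sum of $X_1$ and $X_2$
restricts to addition on $\QZ\times\QZ$.

\begin{proposition}
\label{p:theta}
The map $\Theta_G$ is an isomorphism for every group $G$.
\end{proposition}
\begin{proof}
Suppose that $X$ represents an element of the kernel. By \eqref{eq:image}, $\QZ$ meets $\gamma_2(X)$ trivially, so it embeds in $X^{\rm ab}$.
The identity map of $\QZ$ then extends to $X^{\rm ab}$. This gives a retraction $X\to\QZ$, so $X$ splits.

Now let $\varphi\in\Hom(\M(G),\QZ)$, and take $\pi:E\to G$ from Proposition \ref{p:embed}. The abelian group $Z=\ker\pi$ contains $\M(G)$,
so $\varphi$ extends to $\psi:Z\to\QZ$. The pushout
$$X=(E\times\QZ)/\{(z,-\psi(z))\mid z\in Z\}$$
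is a central extension of $G$ by $\QZ$, and the canonical map $f:E\to X$ restricts to $\psi$ on $Z$.
By \eqref{eq:nat} we have $\lambda_X=f\lambda_E=f|_T$, whose restriction to $\M(G)$ is $\varphi$.
\end{proof}

\begin{theorem}[Moravec \cite{Mor12}]
\label{t:main}
For every finite group $G$, the map $\Theta_G$ induces a natural isomorphism $\B_0(G)\cong\Hom(\Bt_0(G),\QZ)$.
Consequently $\B_0(G)$ and $\Bt_0(G)$ are non-canonically isomorphic.
\end{theorem}
\begin{proof}
Let $\gamma\in\HH^2(G,\QZ)$ and let $A\le G$ be abelian. Since $\Theta$ is natural and $\Theta_A$ is injective, $\res^G_A\gamma=0$ exactly when
$\Theta_G(\gamma)$ vanishes on the image of $\M(A)$. These images generate $\M_0(G)$. By Proposition \ref{p:theta}, $\Theta_G$ therefore maps $\B_0(G)$
isomorphically onto the group of characters of $\M(G)$ that vanish on $\M_0(G)$. This is the first assertion.

For the second, we recall why $\HH^2(G,\QZ)$ is finite. Let $n=|G|$, let $c$ be a $2$-cocycle, and put $h(x)=\sum_{z\in G}c(x,z)$.
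Summing the cocycle identity over its last variable gives $nc=\delta h$. Choose $k:G\to\QZ$ with $nk=h$. Then $c-\delta k$ takes its values in the
finite group $\frac1n\Z/\Z$, so there are only finitely many classes. Thus $\Bt_0(G)$ has finitely many characters. As they separate
points, $\Bt_0(G)$ is a finite abelian group, and so it is isomorphic to its dual.
\end{proof}

\section{Free presentations and infinite groups}
\label{s:further}

\noindent
Nothing in this section is needed for Theorem \ref{t:main}. We first recover Miller's theorem \cite{Mil52}, in its form for
presentations, together with the Hopf-type formula of \cite[Proposition 3.8]{Mor12}. Let $\K(F)$ be the set of commutators in a group $F$.

\begin{corollary}
\label{c:hopf}
Let $G=F/R$ with $F$ free. The rule $xR\wedge yR\mapsto[x,y][R,F]$ defines an isomorphism $G\wedge G\cong\gamma_2(F)/[R,F]$, and it induces isomorphisms
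$$\M(G)\cong\frac{\gamma_2(F)\cap R}{[R,F]},\qquad\Bt_0(G)\cong\frac{\gamma_2(F)\cap R}{\langle\K(F)\cap R\rangle}.$$
\end{corollary}
\begin{proof}
The map in question is $\lambda_L$ for the central extension $L=F/[R,F]$ of $G$, so its image is $\gamma_2(F)/[R,F]$. Take $E$ from Proposition \ref{p:embed} and lift
$F\to G$ to a homomorphism $F\to E$. This sends $R$ into the center, so it induces $f:L\to E$. By \eqref{eq:nat}, $f\lambda_L=\lambda_E$, and hence $\lambda_L$ is injective.
The formula for $\M(G)$ follows from \eqref{eq:image}. Finally, $xR$ and $yR$ commute exactly when $[x,y]\in R$, so
$\lambda_L(\M_0(G))=\langle\K(F)\cap R\rangle/[R,F]$.
\end{proof}

For a group $G$ that need not be finite, the Bogomolov multiplier is defined as $\B_0(G)=J_G/K_G$; see \cite{Bog88,Mor12}. Here $J_G$ consists of the classes in
$\HH^2(G,\QZ)$ that vanish on all finite abelian subgroups, and $K_G$ of those that vanish on all finite subgroups.
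Let $\M_{0\mathcal F}(G)$ and $\M_{\mathcal F}(G)$ be the subgroups of $\M(G)$ generated by the images of $\M(H)$, where $H$ ranges over the finite abelian subgroups and
over all finite subgroups, respectively. The following is \cite[Theorem 3.3]{Mor12}.

\begin{corollary}
\label{c:infinite}
For every group $G$ there is a natural isomorphism
$$\B_0(G)\cong\Hom(\M_{\mathcal F}(G)/\M_{0\mathcal F}(G),\QZ).$$
\end{corollary}
\begin{proof}
By Proposition \ref{p:theta} and naturality, a class $\gamma$ vanishes on a subgroup $H$ exactly when $\Theta_G(\gamma)$ vanishes on the image of $\M(H)$.
So $\Theta_G$ identifies $J_G$ with the characters of $\M(G)/\M_{0\mathcal F}(G)$, and $K_G$ with those among them that vanish on
$\M_{\mathcal F}(G)/\M_{0\mathcal F}(G)$. Restriction of characters to this subgroup is surjective by divisibility, and the claim follows.
\end{proof}

\end{document}
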